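\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PO}{\mathbf{PO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Quasi-arithmetic knots and links]{Quasi-arithmetic knots in homology spheres and two-component links}
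\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arithmetic link complements in $\Sph^3$ fall into finitely many commensurability classes. Bogachev, Guschin and Vesnin asked whether the same is true of quasi-arithmetic link complements. We prove that it is not, even for links with two components: the number of classes grows at least exponentially with the volume.

We obtain the same conclusion for knots in $\Sph^1\times\Sph^2$ and for knots in integral homology spheres, and we classify our knot complements up to commensurability. They all have invariant trace field $\Q(i)$, and they share their ambient group, trace ring and cusp density. The existence of a properly quasi-arithmetic knot in $\Sph^3$ itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

Arithmeticity is rare among hyperbolic knots and links. By a theorem of Reid \cite{Reid}, the figure-eight knot is the only arithmetic knot in $\Sph^3$. Arithmetic link complements are confined to $14$ commensurability classes. The reason is homological: a link complement has no cuspidal cohomology, and Vogtmann \cite{Vog85} showed that only $14$ Bianchi groups have this property.

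Vinberg \cite{Vin67} introduced the larger class of {\em quasi-arithmetic} lattices, which lie in the group of rational, rather than integral, points of an admissible algebraic group. A quasi-arithmetic lattice that is not arithmetic is called {\em properly quasi-arithmetic}. Such lattices exist in every dimension, by the constructions of Agol \cite{Agol} and Belolipetsky--Thomson \cite{BT11}; see Thomson \cite{Tho16}. These constructions pass to deep finite covers and give little control of the topology.

In their study of hyperbolic gluings, Bogachev, Guschin and Vesnin asked whether the two restrictions above survive in the larger class. Their Question~5.4 in \cite{BGV}, which goes back to Neumann and Reid \cite[Section 10]{NR92}, asks for a properly quasi-arithmetic knot complement. Their Question~5.5 asks whether quasi-arithmetic link complements form finitely many commensurability classes. We answer the second question, and we answer the first one for knots in homology spheres.

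Let $v_8=3.6638\ldots$ be the volume of the regular ideal octahedron. A finite word in the letters $\pm1$ determines a periodic bi-infinite sequence. We call two words {\em equivalent} if their sequences agree up to a shift, a reversal of the order, and a simultaneous change of all signs.

\begin{theorem}\label{th:knots}
For every $n\geqslant1$ and every word $\eps\in\{\pm1\}^n$ there is a knot in $\Sph^1\times\Sph^2$ whose complement $M_\eps$ has the following properties.
\begin{itemize}
\item[\textnormal{(1)}] $M_\eps$ is a properly quasi-arithmetic hyperbolic manifold of volume $nv_8$ with invariant trace field $\Q(i)$.
\item[\textnormal{(2)}] $M_\eps$ is also the complement of a knot in an integral homology $3$-sphere.
\item[\textnormal{(3)}] $M_\eps$ and $M_\delta$ are commensurable if and only if the words $\eps$ and $\delta$ are equivalent.
\end{itemize}
\end{theorem}

\noindent A word of length $n$ is equivalent to at most $4n$ words of the same length, so we obtain the following.

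\begin{corollary}\label{cor:count}
Properly quasi-arithmetic knot complements of volume $nv_8$ in integral homology spheres represent at least $2^n/(4n)$ commensurability classes.
\end{corollary}

One more cusp brings the construction into the $3$-sphere.

\begin{theorem}\label{th:links}
For every $n\geqslant4$ there are at least $2^{n-4}$ two-component links in $\Sph^3$, each with an unknotted component, whose complements are properly quasi-arithmetic hyperbolic manifolds of volume $nv_8$ with invariant trace field $\Q(i)$. These complements, taken over all $n$, are pairwise incommensurable.
\end{theorem}

Thus the answer to \cite[Question 5.5]{BGV} is ``infinite'', already for two components and a single ambient group.

\begin{remark}
We do not settle \cite[Question 5.4]{BGV} for knots in $\Sph^3$, and our construction cannot do so; see Section~\ref{sec:open}. Theorem~\ref{th:knots} shows that a negative answer, or even a finiteness theorem, would have to use more about $\Sph^3$ than its homology.
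\end{remark}

The commensurability invariants discussed in \cite[Section 5]{BGV} are the adjoint trace field, the ambient group, the adjoint trace ring and, for nonarithmetic manifolds with one cusp, the cusp density. Mila \cite{Mila} proved that the first three do not determine the commensurability class. Our knots show that adding the fourth does not help.

\begin{theorem}\label{th:invariants}
Every manifold $M_\eps$ has adjoint trace field $\Q$, ambient group $\PO_f$ with $f=-x_0^2+x_1^2+x_2^2+x_3^2$, adjoint trace ring $\Z[1/2]$, and cusp density $9/(4v_8)$.
\end{theorem}

The closest earlier results are due to Chesebro and DeBlois \cite{CD07,CD14}. They found infinitely many pairwise incommensurable two-component link complements, and infinitely many pairwise incommensurable one-cusped manifolds, with invariant trace field $\Q(i,\sqrt2)$. Their examples combine blocks defined over two different quadratic fields and are not quasi-arithmetic. Knots in $\Sph^3$ with non-integral traces were constructed by Reid and Rouse \cite{RR}.

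Our manifolds are cyclic chains of copies of a single block, glued along thrice-punctured spheres as in the work of Adams \cite{Ada85}. The case $n=1$ of Theorem~\ref{th:knots} is not new. It is the regluing of the Whitehead link complement that produces the exterior of Mazur's knot \cite{Maz61}; see Calcut--Du \cite{CalDu}. This is the census manifold \texttt{m137}, a well-known example with trace field $\Q(i)$ and non-integral traces. We show that a longer chain allows a free choice of sign at each block without creating new cusps, and that the signs can be read off from the maximal horoball packing. The use of horoball packings to decide commensurability follows Goodman--Heard--Hodgson \cite{GHH08}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} recalls the facts we need on quasi-arithmeticity, horoball packings and thrice-punctured spheres, and describes the building block. In Section~\ref{sec:gluings} we define the gluings, compute their cusps, and show that they are properly quasi-arithmetic. Theorems~\ref{th:knots}, \ref{th:links} and \ref{th:invariants} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:open} lists open problems.

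\section{Preliminaries}\label{sec:prelim}

\subsection{Quasi-arithmetic Kleinian groups}\label{sec:QA}
We identify $\Isom^+(\HH^3)$ with $\PGL_2(\CC)$ and work in the upper half-space model. For the general definitions of the adjoint trace field, the ambient group and the adjoint trace ring we refer to \cite{Vin71} and \cite{BGV}. We need only one case.

The form $f$ of Theorem~\ref{th:invariants} equals $-\det X$ on the space of Hermitian matrices
$$
X=\begin{pmatrix}x_0+x_3&x_1+ix_2\\x_1-ix_2&x_0-x_3\end{pmatrix}.
$$
An invertible matrix $g$ over $\Q(i)$ acts by $X\mapsto gXg^*$, which is a rational similitude of $f$. Hence $\PGL_2(\Q(i))<\PO_f(\Q)$. Consequently, every lattice $\Gamma<\PGL_2(\Q(i))$ is quasi-arithmetic, with adjoint trace field $\Q$ and ambient group $\PO_f$. Its invariant trace field is a non-real subfield of $\Q(i)$, and so equals $\Q(i)$.

In an arithmetic Kleinian group, the trace of every element, represented by a matrix of determinant $1$, is an algebraic integer \cite[Theorem 8.3.2]{MR03}.

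\subsection{Commensurators and horoball packings}\label{sec:patterns}
By a theorem of Margulis \cite{Mar91}, the commensurator $\Comm(\Gamma)<\Isom(\HH^3)$ of a nonarithmetic lattice $\Gamma$ contains $\Gamma$ with finite index. In particular, it is a lattice with the same cusp points as $\Gamma$. Commensurable manifolds have conjugate commensurators.

Let $\Lambda$ be a lattice and let $\cX$ be a $\Lambda$-orbit of cusp points. The $\Lambda$-invariant families of horoballs centered at the points of $\cX$ depend on one parameter. Among those with pairwise disjoint interiors there is a largest one. The points at which one horosphere of this family touches the others form a subset $Z(\cX)$ of a Euclidean plane, well defined up to isometry. We call it the {\em contact pattern} of $\cX$. If a finite-index subgroup of $\Lambda$ is transitive on $\cX$, then it has the same invariant families and gives the same pattern. This proves the following lemma; cf.\ \cite{GHH08}.

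\begin{lemma}\label{lem:pattern}
Let $M=\HH^3/\Gamma$ and $M'=\HH^3/\Gamma'$ be commensurable nonarithmetic cusped manifolds. Suppose that each of $\Gamma$ and $\Gamma'$ has the same orbits on cusp points as its commensurator (this is automatic if there is only one cusp). Then some bijection between the cusps of $M$ and those of $M'$ preserves contact patterns.
\end{lemma}

\subsection{Thrice-punctured spheres}\label{sec:pants}
A thrice-punctured sphere has a unique complete hyperbolic structure of finite area, namely the double of an ideal triangle. The three sides of this triangle are the only simple complete geodesics joining distinct punctures. We call them the {\em seams}. We use three elementary facts.
\begin{itemize}
\item[(S1)] Each bijection between the punctures of two oriented thrice-punctured spheres is induced by exactly one orientation-reversing isometry.
\item[(S2)] The two seams at a puncture divide a horocycle around it into equal halves.
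\item[(S3)] The horocycles of length $2$ around the three punctures are pairwise tangent, and the points of tangency lie on the seams.
\end{itemize}

\subsection{The building block}\label{sec:block}
Label the vertices of a regular ideal octahedron $O$ by the pairs $12,13,14,23,24,34$, so that opposite vertices get disjoint pairs. The permutations of $\{1,2,3,4\}$ act on $O$ by isometries, and the transpositions act as reflections. Let $T_k$ be the face spanned by the three pairs containing $k$, and let $B_k$ be the opposite face. Every edge of $O$ lies on one face $T_k$ and one face $B_l$, and all dihedral angles equal $\pi/2$.

Glue $B_3$ to $B_4$ by the transposition $(34)$, and $B_1$ to $B_2$ by the transposition $(12)$. The result is an orientable hyperbolic manifold $W$ of volume $v_8$ with totally geodesic boundary. In $W$, the two sides of $T_1$ at the vertex $12$ are glued to each other, the same happens to $T_2$, and the remaining sides of $T_1$ and $T_2$ are glued together. Therefore $F^-=T_1\cup T_2$ is a thrice-punctured sphere, and so is $F^+=T_3\cup T_4$.

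The vertex $12$ gives two punctures of $F^-$, which we denote by $a$ (in $T_1$) and $a'$ (in $T_2$). The vertex $34$ gives two punctures of $F^+$, which we denote by $b_{+1}$ (in $T_4$) and $b_{-1}$ (in $T_3$). The remaining puncture of $F^\pm$ is denoted by $c^\pm$.

The next lemma is an instance of the correspondence between triangulations and octahedral manifolds described in \cite{CFMP}.

\begin{lemma}\label{lem:tangle}
The block $W$ is homeomorphic to the complement in $\Sph^2\times[-1,1]$ of three disjoint properly embedded arcs $\alpha,\beta,\tau$, with $F^\pm\subset\Sph^2\times\{\pm1\}$. The arc $\alpha$ joins $a$ to $a'$, the arc $\beta$ joins $b_{+1}$ to $b_{-1}$, and the arc $\tau$ joins $c^-$ to $c^+$.
\end{lemma}

\begin{proof}
Remove from a tetrahedron with vertices $1,2,3,4$ its edges and small open neighbourhoods of its vertices. What remains is equivariantly homeomorphic to $O$. The face $T_k$ becomes the link of the vertex $k$, and $B_k$ lies in the face opposite to $k$.

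The tetrahedron is the join $[1,2]*[3,4]$, and the two face pairings identify the endpoints of each factor. The quotient is therefore $\Sph^1*\Sph^1=\Sph^3$. It has two vertices and three edges: the loops $[1,2]$ and $[3,4]$, and one edge joining the two vertices. Removing a ball around each vertex gives the claim.
\end{proof}

A horoball centered at a vertex of $O$ has {\em size} $s$ if the planes of the four faces at that vertex cut a square of side $s$ out of its boundary. We always use
\begin{equation}\label{eq:sizes}
\text{size }\sqrt2\text{ at the vertices }12,\,34,\qquad \text{size }\sqrt2/4\text{ at the other vertices.}
\end{equation}
The face pairings respect these sizes. The squares fit together into three flat annuli, one around each arc. The core of each annulus is a meridian of its arc, and we call it a {\em belt}. The annuli around $\alpha$ and $\beta$ consist of one square each, and the annulus around $\tau$ consists of four. Hence all belts have length $\sqrt2$.

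We measure the {\em position} of a point on an annulus along the belt, as a fraction of its length. Differences of positions lie in $\R/\Z$. To fix their sign on the annulus around $\tau$, we develop it, preserving the orientation of $W$, onto a horizontal strip in a horosphere at $\infty$, with the side in $F^-$ at the bottom.

\begin{lemma}\label{lem:annuli}
For a suitable orientation of $W$, the following holds.
\begin{itemize}
\item[\textnormal{(1)}] On both boundary circles of the annulus around $\alpha$, the seam $aa'$ has the same position as the center of the square. The same is true for $\beta$ and the seam $b_{+1}b_{-1}$.
\item[\textnormal{(2)}] On the annulus around $\tau$, the position of the seam $c^+b_{\pm1}$ exceeds that of the seam $c^-a$ by $\pm1/4$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The seams $ac^-$ and $a'c^-$ are the sides of $T_1$ and $T_2$ at the vertex $12$, so they pass through the corners of the square. By (S2), the seam $aa'$ passes through the midpoints of its two boundary sides. The argument for $\beta$ is the same.

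(2) The four squares lie at the vertices $13,14,24,23$, in this cyclic order. The seam $c^-a$ is the common image of the edges $[13,12]$ and $[14,12]$, so it lies between the squares $13$ and $14$. In the same way, $c^+b_{+1}$ lies between $14$ and $24$, and $c^+b_{-1}$ lies between $23$ and $13$. These two seams are therefore a quarter of a belt away from $c^-a$, on opposite sides. Changing the orientation of $W$ interchanges the sides.
\end{proof}

We fix this orientation of $W$ from now on.

\begin{lemma}\label{lem:horoballs}
Each of the horoballs \eqref{eq:sizes} is disjoint from the four faces of $O$ that do not contain its center. The horoballs at $12$ and $34$ are tangent at the center of $O$, and all other pairs are disjoint.
\end{lemma}

\begin{proof}
Move $O$ to the octahedron $O_0$ with vertices
$$
\infty,\quad0,\quad1,\quad1+i,\quad i,\quad(1+i)/2,
$$
sending a given vertex to $\infty$. The horoball of size $s$ at $\infty$ is bounded by the plane at height $1/s\geqslant1/\sqrt2$. The four non-vertical faces lie on hemispheres of radius $1/2$, which proves the first claim.

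A horoball of size $s'$ has Euclidean diameter $s'$ at a vertex adjacent to $\infty$, and $s'/2$ at the opposite vertex. It is therefore disjoint from the horoball at $\infty$ when $ss'<1$ in the first case, and when $ss'<2$ in the second. Equality means tangency. For adjacent vertices we have $ss'\leqslant1/2$. For opposite vertices we have $ss'=1/8$, except for the pair $12,34$, where $ss'=2$.
\end{proof}

\section{The gluings and their cusps}\label{sec:gluings}

\subsection{Definition of the gluings}\label{sec:definition}
Give $F^\pm$ the boundary orientations. By (S1), there are orientation-reversing isometries $\varphi_{+1},\varphi_{-1},\varphi_0\colon F^+\to F^-$ that act on the punctures as follows:
\begin{align*}
\varphi_e&\colon\ c^+\mapsto a',\quad b_e\mapsto a,\quad b_{-e}\mapsto c^-\qquad(e=\pm1),\\
\varphi_0&\colon\ c^+\mapsto c^-,\quad b_{+1}\mapsto a,\quad b_{-1}\mapsto a'.
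\end{align*}
Take copies $W_j$ of $W$, indexed by $j\in\Z/n\Z$, with boundary components $F_j^\pm$ and arcs $\alpha_j,\beta_j,\tau_j$.
\begin{itemize}
\item For $n\geqslant1$ and $\eps\in\{\pm1\}^n$, the manifold $M_\eps$ is obtained by gluing $F_j^+$ to $F_{j+1}^-$ by $\varphi_{\eps_j}$ for all $j$.
\item For $n\geqslant4$ and $\eps\in\{\pm1\}^{n-1}$, the manifold $N_\eps$ is obtained by the same rule for $1\leqslant j\leqslant n-1$, while $F_n^+$ is glued to $F_1^-$ by $\varphi_0$.
\end{itemize}

By Lemma~\ref{lem:tangle}, both manifolds are link complements in an orientable $\Sph^2$-bundle over the circle, that is, in $\Sph^1\times\Sph^2$. Let $\Sigma_j$ be the sphere obtained from $F_j^+$ by filling in the punctures.

Suppose that the gluing along $\Sigma_j$ is $\varphi_e$ with $e=\pm1$. The arc $\tau_j$ ends at $c^+=a'$. The link then follows $\alpha_{j+1}$ to $a=b_e$, follows $\beta_j$ to $b_{-e}=c^-$, and continues along $\tau_{j+1}$. Therefore $M_\eps$ is the complement of the knot
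\begin{equation}\label{eq:knot}
K=\tau_1\,\alpha_2\,\beta_1\,\tau_2\,\alpha_3\,\beta_2\cdots\tau_n\,\alpha_1\,\beta_n,
\end{equation}
and $N_\eps$ is the complement of the link with two components
\begin{equation}\label{eq:link}
A=\tau_1\,\alpha_2\,\beta_1\,\tau_2\cdots\tau_{n-1}\,\alpha_n\,\beta_{n-1}\,\tau_n,\qquad J=\alpha_1\,\beta_n.
\end{equation}

All boundary circles of the annuli are horocycles of length $\sqrt2$. They are therefore matched by the gluings, and the annuli assemble into horospherical tori. It follows that the hyperbolic structures on $M_\eps$ and $N_\eps$ are complete. Their volume is $nv_8$.

\subsection{The cusps}\label{sec:cusps}
Let $\HH^3/\Gamma$ be one of the manifolds $M_\eps$, $N_\eps$. By Lemma~\ref{lem:horoballs}, the horoballs \eqref{eq:sizes} form a $\Gamma$-invariant packing of $\HH^3$. Two of them touch if and only if their centers are the vertices $12$ and $34$ of one lifted octahedron. We call such a pair of cusp points a {\em diagonal pair}.

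Place a cusp point of $K$ or $A$ at $\infty$, so that the belt acts as $z\mapsto z\pm1$. The horosphere at $\infty$ then lies at height $1/\sqrt2$. We identify it with $\CC$ by vertical projection, which divides lengths by $\sqrt2$. The annuli lift to horizontal strips, of width $1/4$ for the arcs $\tau_j$ and of width $1$ for the arcs $\alpha_j$ and $\beta_j$. After applying $z\mapsto-z$ if necessary, the strips occur upwards in the order \eqref{eq:knot} or \eqref{eq:link}, repeated periodically.

The points of tangency on this horosphere are the centers of the unit squares. Thus each strip $\alpha_j$ or $\beta_j$ contains one {\em row} of such points, which is a coset of $\Z$ on its middle line. The strips $\tau_j$ contain none. We name a row after its strip. The {\em displacement} from one row to another is an element of $\CC/\Z$.

\begin{lemma}\label{lem:rows}
Suppose that the gluing along $\Sigma_j$ is $\varphi_{\eps_j}$, where $\eps_j=\pm1$.
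\begin{itemize}
\item[\textnormal{(1)}] The displacement from a row $\alpha_{j+1}$ to the next row $\beta_j$ is $\frac12+i$.
\item[\textnormal{(2)}] If the gluing along $\Sigma_{j-1}$ is also different from $\varphi_0$, then the displacement from a row $\beta_{j-1}$ to the next row $\alpha_{j+1}$ is $\frac14(\eps_j+5i)$.
\end{itemize}
\end{lemma}

\begin{proof}
The imaginary parts follow from the widths of the strips. Put $e=\eps_j$.

(1) The two strips meet along a horocycle at the puncture $a=b_e$. By Lemma~\ref{lem:annuli}(1), one row has the position of the seam leading to $a'$, and the other has the position of the seam leading to $b_{-e}=c^-$. These positions differ by $1/2$, by (S2).

(2) The two strips are separated by a strip $\tau_j$. The row $\beta_{j-1}$ has the position of the seam $b_{+1}b_{-1}$ of $F_{j-1}^+$, which is glued to the seam $c^-a$ of $F_j^-$. The row $\alpha_{j+1}$ has the position of the seam $a'a$ of $F_{j+1}^-$, which is glued to the seam $c^+b_e$ of $F_j^+$. By Lemma~\ref{lem:annuli}(2), the difference is $e/4$.
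\end{proof}

\subsection{Arithmetic properties}
Put $R=\Z[i,1/2]$.

\begin{lemma}\label{lem:rational}
The group $\Gamma$ is conjugate into $\PGL_2(R)$.
\end{lemma}

\begin{proof}
Call an ideal triangle {\em rational} if it is the image of the triangle $(0,1,\infty)$ under $\PGL_2(R)$. Call an octahedron rational if it is such an image of $O_0$. The stabilizer of $(0,1,\infty)$ in $\PGL_2(\CC)$ lies in $\PGL_2(\Z)$ and contains the map $z\mapsto1-z$, which interchanges the two sides of the triangle. The rotation group of $O_0$ is generated by $z\mapsto iz+1$ and $z\mapsto1/(1-z)$. It lies in $\PGL_2(R)$ and is transitive on the faces. A regular ideal octahedron is determined by one face and a side of that face. Hence it is rational if and only if any given one of its faces is rational.

Now let $\Pi\subset\HH^3$ be a plane covering one of the gluing surfaces. The lifted seams tessellate $\Pi$ by ideal triangles. This tessellation is a M\"obius image of the Farey tessellation, on whose triangles $\PGL_2(\Z)$ is transitive. So either all of its triangles are rational, or none is.

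Let $T\subset\Pi$ be a face of a lifted octahedron on either side of $\Pi$. By symmetry, assume that $T$ is a lift of $T_1$. Write $T=g(0,1,\infty)$, where $g\in\PGL_2(\CC)$ and $g(\infty)$ is the vertex $12$. Octahedra that share a face are mirror images of each other, so the adjacent lift of $T_2$ is $g(0,1,\frac12)$. The geodesics $g(0,\infty)$, $g(0,\frac12)$ and $g(\frac12,\infty)$ cover the seams $c^-a$, $c^-a'$ and $a'a$. Thus $g(0,\frac12,\infty)$ is a triangle of the seam tessellation. The map $z\mapsto z/2$ belongs to $\PGL_2(R)$, so this triangle is rational if and only if $g\in\PGL_2(R)$, that is, if and only if $T$ is rational.

It follows that rationality passes between lifted octahedra that share a face, and between those that have faces in the same plane $\Pi$. Any two lifted octahedra are connected by a chain of such steps. Conjugate $\Gamma$ so that one of them is $O_0$. Then $\gamma O_0$ is rational for every $\gamma\in\Gamma$. Since the rotation group of $O_0$ lies in $\PGL_2(R)$, we conclude that $\gamma\in\PGL_2(R)$.
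\end{proof}

\begin{lemma}\label{lem:nonintegral}
The group $\Gamma$ contains an element whose trace is not an algebraic integer.
\end{lemma}

\begin{proof}
Use the coordinates of Section~\ref{sec:cusps}. By Lemma~\ref{lem:rows}(2), applied with $j=2$ (modulo $n$), there are two horoballs tangent to the one at $\infty$ whose centers $\xi_1,\xi_2$ satisfy $|\xi_1-\xi_2|^2=13/8$. Their Euclidean diameter is $1/\sqrt2$. The belt at $\xi_k$ is represented by a unipotent matrix
$$
P_k=\begin{pmatrix}1&0\\0&1\end{pmatrix}+u_k\begin{pmatrix}\xi_k&-\xi_k^2\\1&-\xi_k\end{pmatrix}.
$$
This matrix translates the horosphere of diameter $D$ at $\xi_k$ through the distance $|u_k|D$. The belt has length $\sqrt2$, so $|u_k|=2$. Multiplying the matrices gives
$$
\tr(P_1P_2)=2-u_1u_2(\xi_1-\xi_2)^2,\qquad\text{whence}\qquad|\tr(P_1P_2)-2|^2=\frac{169}{4}.
$$
A parabolic element of $\PGL_2(\Q(i))$ has a unipotent representative in $\SL_2(\Q(i))$. Therefore $\tr(P_1P_2)\in\Q(i)$ by Lemma~\ref{lem:rational}. The norm of $\tr(P_1P_2)-2$ is not an integer, which proves the lemma.
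\end{proof}

By Section~\ref{sec:QA}, these two lemmas show that all the manifolds $M_\eps$ and $N_\eps$ are properly quasi-arithmetic, with invariant trace field $\Q(i)$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:knots}}
Part (1) was established in Section~\ref{sec:gluings}.

\medskip
(2). The knot $K$ crosses $\Sigma_1$ three times: from $\tau_1$ to $\alpha_2$, from $\alpha_2$ to $\beta_1$, and from $\beta_1$ to $\tau_2$. The signs of the crossings are $+,-,+$. Hence $K$ generates $H_1(\Sph^1\times\Sph^2)=\Z$, and the surface $F_1^+$ shows that the meridian $\mu$ of $K$ is null-homologous in $M_\eps$. Since $H_1(M_\eps)/\langle\mu\rangle=H_1(\Sph^1\times\Sph^2)$, we get $H_1(M_\eps)=\Z$, generated by any peripheral curve $\lambda$ that meets $\mu$ once. Dehn filling along $\lambda$ gives an integral homology sphere, and $M_\eps$ is the complement of the core of the filling.

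\medskip
(3). Suppose that $M_\eps$ and $M_\delta$ are commensurable. They are nonarithmetic and have one cusp, so their contact patterns are isometric by Lemma~\ref{lem:pattern}. The packing of Section~\ref{sec:cusps} has tangencies, so it is the maximal one. Up to the factor $\sqrt2$, the contact pattern of $M_\eps$ is thus the union of all rows. By Lemma~\ref{lem:rows}, the displacements between consecutive rows form the periodic sequence
\begin{equation}\label{eq:displacements}
\ldots,\quad\frac{\eps_j+5i}{4},\quad\frac12+i,\quad\frac{\eps_{j+1}+5i}{4},\quad\frac12+i,\quad\ldots
\end{equation}
Neighbouring points of one row are at distance $1$, while points of different rows are at distance at least $\sqrt5/2$. An isometry between two such patterns must therefore send rows to rows, and so has the form $z\mapsto\pm z+z_0$ or $z\mapsto\pm\bar z+z_0$. It preserves or reverses the order of \eqref{eq:displacements}, and it changes the signs of either all the real parts or none. Since $1/4\ne-1/4$ in $\R/\Z$, the words $\eps$ and $\delta$ are equivalent.

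Conversely, a cyclic shift of $\eps$ only renumbers the blocks, and repeating $\eps$ several times gives a cyclic cover of $M_\eps$. To treat the other two operations, mark the punctures $a$ and $b_{\eps_j}$ of $W_j$. By (S1), each gluing map of $M_\eps$ is the unique orientation-reversing isometry that matches the marked punctures and does not match $c^+$ with $c^-$.

The transposition $(34)$ induces an orientation-reversing isometry of $W$ that fixes $a$ and interchanges $b_{+1}$ and $b_{-1}$. Applied to all blocks, it gives an isometry $M_\eps\to M_{-\eps}$. The permutations $(14)(23)$ and $(13)(24)$ induce orientation-preserving isometries of $W$ that interchange $F^-$ and $F^+$. The first interchanges $a$ with $b_{+1}$, and the second interchanges $a$ with $b_{-1}$. Applying the appropriate one to each block gives an isometry from $M_\eps$ to the manifold of the reversed word. Hence equivalent words give commensurable manifolds. \qed

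\subsection{Proof of Theorem~\ref{th:links}}
The component $A$ meets the sphere $\Sigma_n$ in a single point. Cutting along $\Sigma_n$ turns $A$ into an arc joining the two boundary spheres of $\Sph^2\times[0,1]$. By the light bulb trick (see \cite{Rol76}), the complement of such an arc is $\R^2\times[0,1]$. So $(\Sph^1\times\Sph^2)\setminus A$ is an open solid torus, that is, the complement of an unknot in $\Sph^3$. Removing $J$ exhibits $N_\eps$ as the complement of a two-component link in $\Sph^3$ with an unknotted component. Its volume and arithmetic properties were determined in Section~\ref{sec:gluings}.

It remains to distinguish commensurability classes. Write $N_\eps=\HH^3/\Gamma$, and let $\cA$ and $\cJ$ be the $\Gamma$-orbits of cusp points that correspond to $A$ and $J$. The diagonal pair of the block $W_j$ joins the cusps containing $\alpha_j$ and $\beta_j$. By \eqref{eq:link}, no diagonal pair lies in $\cJ$. As seen from a point of $\cA$, the rows $\beta_1$ and $\alpha_n$ consist of points of $\cJ$, and all other rows consist of points of $\cA$.

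\begin{lemma}\label{lem:orbits}
The group $\Comm(\Gamma)$ preserves each of the sets $\cA$ and $\cJ$.
\end{lemma}

\begin{proof}
Take horoballs at distinct cusp points $\xi,\eta$ on whose boundaries the belts have lengths $\ell_\xi,\ell_\eta$, and let $d$ be the signed distance between them. Then
$$
e^{-d}=\frac{\ell_\xi\,\ell_\eta}{w(\xi,\eta)},
$$
where $w(\xi,\eta)$ does not depend on the horoballs. By Section~\ref{sec:cusps}, we have $w\geqslant2$, with equality exactly for diagonal pairs. By (S3), we have $w=4$ for the endpoints of a lifted seam. The seam $aa'$ of $F_1^-$ has both ends on $J$, so every $\xi\in\cJ$ satisfies $w(\xi,\eta)=4$ for some $\eta\in\cJ$.

Suppose that the lemma fails. Then the lattice $\Comm(\Gamma)$ is transitive on $\cA\cup\cJ$. Choose a $\Comm(\Gamma)$-invariant family of disjoint horoballs, and let $x$ and $y$ be its belt lengths at $\cA$ and $\cJ$. For a cusp point $\xi$, let $m(\xi)$ be the maximum of $e^{-d}$ over all $\eta\ne\xi$. Let $Y(\xi)$ be the set of points where the geodesics $\xi\eta$ that attain this maximum cross the horosphere at $\xi$. By transitivity, neither the number $m(\xi)$ nor the isometry class of $Y(\xi)$ depends on $\xi$.

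For $\xi\in\cA$ we have $m(\xi)=\frac12\max(x^2,xy)$. If $y<x$, then $m(\xi)\leqslant xy/2<x^2/2$ for $\xi\in\cJ$, which is impossible. So $y\geqslant x$ and $m=xy/2$. The seam above gives $y^2/4\leqslant xy/2$, and therefore
$$
x\leqslant y\leqslant2x.
$$
For $\xi\in\cJ$, the horosphere is tiled by squares of side $y$ whose centers belong to $Y(\xi)$. Every point of this horosphere is thus within distance $y/\sqrt2$ of $Y(\xi)$.

Now let $\xi\in\cA$. If $y=x$, then $Y(\xi)$ is the union of all rows. The consecutive rows $\beta_{n-1}$ and $\alpha_2$ are separated by the strips $\tau_n,\tau_1$, and lie on lines at distance $3x/2$. Some point is then at distance at least $3x/4>y/\sqrt2$ from $Y(\xi)$.

If $y>x$, then $Y(\xi)$ consists of the rows $\alpha_n$ and $\beta_1$ only. A row $\alpha_n$ and the next row $\beta_1$ are separated by the strips $\beta_{n-1},\tau_n,\tau_1,\alpha_2$, and lie on lines at distance $7x/2$. Some point is then at distance at least $7x/4>\sqrt2\,x\geqslant y/\sqrt2$ from $Y(\xi)$. Both cases give a contradiction.
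\end{proof}

Lemma~\ref{lem:pattern} therefore applies to the manifolds $N_\eps$. We now examine the two contact patterns.

In the maximal packing centered at $\cJ$, the belt length $y$ is at most $2$, because $w=4$ for some pair of points of $\cJ$. The cusp torus consists of two squares of side $y$. So $Z(\cJ)$ is invariant under a lattice of translations of covolume at most $8$.

In the maximal packing centered at $\cA$, the belt length is $\sqrt2$. Up to the factor $\sqrt2$, the pattern $Z(\cA)$ is the union of the rows $\alpha_j$ and $\beta_j$ with $2\leqslant j\leqslant n-1$. Start at a row $\alpha_2$ and move upwards to the next row $\beta_{n-1}$. By Lemma~\ref{lem:rows}, the displacements between consecutive rows of the pattern are
\begin{multline}\label{eq:link-displacements}
\frac{2+\eps_2+9i}{4},\quad\frac12+i,\quad\frac{\eps_3+5i}{4},\quad\frac12+i,\quad\ldots,\\
\frac{\eps_{n-2}+5i}{4},\quad\frac12+i,\quad\frac{2+\eps_{n-1}+9i}{4}.
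\end{multline}
For $n=4$ there is just one term, $\frac12+i$, between the first and the last. One further displacement, with imaginary part $3/2$, leads to the next row $\alpha_2$ and completes the period. The height of the period is $9n/4-2$.

As in the proof of Theorem~\ref{th:knots}, an isometry between patterns of this kind sends rows to rows. The gap $3/2$ occurs exactly once in each period. Hence the full group of translations of $Z(\cA)$ has covolume
$$
2\left(\frac{9n}{4}-2\right)=\frac{9n}{2}-4>8.
$$

Suppose that $N_\eps$ and $N_\delta$ are commensurable. Comparing covolumes, we see that the bijection of Lemma~\ref{lem:pattern} matches the two cusps of type $A$, and that both manifolds have the same $n$. The isometry between the patterns preserves the gaps of height $3/2$. So the two lists \eqref{eq:link-displacements} agree in $\CC/\Z$, up to a reversal of the order and a change of sign of all real parts. Consequently, the words $(\eps_2,\ldots,\eps_{n-1})$ and $(\delta_2,\ldots,\delta_{n-1})$ agree up to reversal and a simultaneous change of signs. These operations generate a group of order $4$, so there are at least $2^{n-2}/4=2^{n-4}$ commensurability classes for each $n$. \qed

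\subsection{Proof of Theorem~\ref{th:invariants}}
The adjoint trace field and the ambient group are given by Lemma~\ref{lem:rational} and Section~\ref{sec:QA}.

Let $\gamma\in\Gamma$ be represented by $g\in\mathrm{GL}_2(R)$. On the real Lie algebra $\mathfrak{so}_{3,1}$ we have
$$
\tr\Ad(\gamma)=2\operatorname{Re}\left(\frac{(\tr g)^2}{\det g}-1\right)\in\Z[1/2].
$$
The adjoint trace ring is therefore $\Z$ or $\Z[1/2]$. Suppose that it is $\Z$. Then all powers of $\Ad(\gamma)$ have integer traces, so its eigenvalues are algebraic integers. These eigenvalues include the squares of the eigenvalues of a lift of $\gamma$ to $\SL_2(\CC)$. Every element of $\Gamma$ would then have integral trace, contrary to Lemma~\ref{lem:nonintegral}.

Finally, each block contributes two squares of side $\sqrt2$ and four squares of side $\sqrt2/4$ to the maximal cusp torus. This torus has area $9n/2$, so the maximal cusp has volume $9n/4$. Dividing by $nv_8$ gives the cusp density $9/(4v_8)$. \qed

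\section{Open problems}\label{sec:open}

The main remaining problem is the one for knots in the $3$-sphere.

\begin{question}[{\cite[Question 5.4]{BGV}}]
Is the figure-eight knot the only quasi-arithmetic knot in $\Sph^3$?
\end{question}

\noindent A counterexample needs gluing surfaces other than ours, because a hyperbolic knot complement in $\Sph^3$ contains no embedded totally geodesic thrice-punctured sphere. Indeed, such a surface has an odd number of boundary curves, so it is non-separating and its boundary slope is the longitude. It would extend to a non-separating sphere in the $0$-surgery, and Gabai \cite{Gab87} proved that this happens only for the unknot.

\begin{question}
Do infinitely many imaginary quadratic fields occur as invariant trace fields of hyperbolic link complements in $\Sph^3$, or of knot complements in integral homology spheres?
\end{question}

\noindent All our examples have the field $\Q(i)$, so a finiteness theorem for ambient groups is still possible.

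\begin{question}
Does every closed orientable $3$-manifold contain a quasi-arithmetic link with at most two components?
\end{question}

\noindent Each $N_\eps$ is the complement of a knot in a solid torus, so the answer is positive for all lens spaces.

\begin{thebibliography}{99}

\bibitem{Ada85}
{\sc C.~C. Adams}, {\em Thrice-punctured spheres in hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc., 287 (1985), pp.~645--656.

\bibitem{Agol}
{\sc I.~Agol}, {\em Systoles of hyperbolic $4$-manifolds}, arXiv:math/0612290 (2006).

\bibitem{BT11}
{\sc M.~V. Belolipetsky and S.~A. Thomson}, {\em Systoles of hyperbolic manifolds}, Algebr. Geom. Topol., 11 (2011), pp.~1455--1469.

\bibitem{BGV}
{\sc N.~Bogachev, D.~Guschin, and A.~Vesnin}, {\em On quasi-arithmeticity of hyperbolic gluings}, arXiv:2307.07000 (2023).

\bibitem{CalDu}
{\sc J.~S. Calcut and Y.~Du}, {\em Mazur's knot and the octahedron}, arXiv:2606.17335 (2026).

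\bibitem{CD07}
{\sc E.~Chesebro and J.~DeBlois}, {\em Trace fields and commensurability of link complements}, arXiv:0708.1184 (2007).

\bibitem{CD14}
{\sc E.~Chesebro and J.~DeBlois}, {\em Algebraic invariants, mutation, and commensurability of link complements}, Pacific J. Math., 267 (2014), pp.~341--398.

\bibitem{CFMP}
{\sc F.~Costantino, R.~Frigerio, B.~Martelli, and C.~Petronio}, {\em Triangulations of $3$-manifolds, hyperbolic relative handlebodies, and Dehn filling}, Comment. Math. Helv., 82 (2007), pp.~903--933.

\bibitem{Gab87}
{\sc D.~Gabai}, {\em Foliations and the topology of $3$-manifolds. III}, J. Differential Geom., 26 (1987), pp.~479--536.

\bibitem{GHH08}
{\sc O.~Goodman, D.~Heard, and C.~Hodgson}, {\em Commensurators of cusped hyperbolic manifolds}, Experiment. Math., 17 (2008), pp.~283--306.

\bibitem{MR03}
{\sc C.~Maclachlan and A.~W. Reid}, {\em The arithmetic of hyperbolic $3$-manifolds}, vol.~219 of Graduate Texts in Mathematics, Springer-Verlag, New York, 2003.

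\bibitem{Mar91}
{\sc G.~A. Margulis}, {\em Discrete subgroups of semisimple Lie groups}, Springer-Verlag, Berlin, 1991.

\bibitem{Maz61}
{\sc B.~Mazur}, {\em A note on some contractible $4$-manifolds}, Ann. of Math. (2), 73 (1961), pp.~221--228.

\bibitem{Mila}
{\sc O.~Mila}, {\em Non-commensurable hyperbolic manifolds with the same trace ring}, Doc. Math., 26 (2021), pp.~733--742.

\bibitem{NR92}
{\sc W.~D. Neumann and A.~W. Reid}, {\em Arithmetic of hyperbolic manifolds}, in Topology '90 (Columbus, OH, 1990), de Gruyter, Berlin, 1992, pp.~273--310.

\bibitem{Reid}
{\sc A.~W. Reid}, {\em Arithmeticity of knot complements}, J. London Math. Soc. (2), 43 (1991), pp.~171--184.

\bibitem{RR}
{\sc A.~W. Reid and N.~Rouse}, {\em Infinitely many knots with non-integral trace}, arXiv:2009.01481 (2020).

\bibitem{Rol76}
{\sc D.~Rolfsen}, {\em Knots and links}, Publish or Perish, Berkeley, CA, 1976.

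\bibitem{Tho16}
{\sc S.~Thomson}, {\em Quasi-arithmeticity of lattices in $\mathrm{PO}(n,1)$}, Geom. Dedicata, 180 (2016), pp.~85--94.

\bibitem{Vin67}
{\sc {\`E}.~B. Vinberg}, {\em Discrete groups generated by reflections in Loba\v{c}evski\u{\i} spaces}, Mat. Sb. (N.S.), 72 (114) (1967), pp.~471--488.

\bibitem{Vin71}
{\sc {\`E}.~B. Vinberg}, {\em Rings of definition of dense subgroups of semisimple linear groups}, Math. USSR-Izv., 5 (1971), pp.~45--55.

\bibitem{Vog85}
{\sc K.~Vogtmann}, {\em Rational homology of Bianchi groups}, Math. Ann., 272 (1985), pp.~399--419.

\end{thebibliography}

\end{document}
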